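\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Law}{\mathcal L}
\newcommand{\Ext}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\SCW}{\mathcal{SCW}}
\newcommand{\Cpl}{\mathrm{Cpl}}
\newcommand{\Cplc}{\mathrm{Cpl}_{c}}
\newcommand{\Cplbc}{\mathrm{Cpl}_{bc}}
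\newcommand{\BL}{\mathrm{BL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{A direct proof that all adapted topologies are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backhoff-Veraguas, Bartl, Beiglb\"ock and Eder showed that five topologies on the laws of processes in finite discrete time coincide. These are the topologies of the adapted and the symmetrized causal Wasserstein distances, Hellwig's information topology, Aldous' extended weak topology and the optimal stopping topology. Their proof, and the shorter one of Pammer, rely on compactness in a larger space.

We give an elementary proof of the full theorem, for every Polish state space and every $p\geq1$. Each of the five topologies makes the $L^1$-norms of conditional expectations of bounded Lipschitz functions continuous. In the other direction, finitely many of these norms control the cost of an explicit bicausal coupling.
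\end{abstract}

\maketitle

\noindent{\bf Keywords:} adapted Wasserstein distance, causal transport, information topology, extended weak topology, optimal stopping

\section{Introduction}

\subsection{Outline}
Two processes can have almost the same paths and yet reveal their future at different times. On $[-1,1]^2$, the laws
\[
\mu_\eps=\tfrac12\big(\delta_{(\eps,1)}+\delta_{(-\eps,-1)}\big)
\]
converge weakly to $\mu_0$. The first coordinate determines the second when $\eps>0$, and says nothing about it when $\eps=0$. Several refinements of the weak topology have been designed to detect this, and the main theorem of \cite{BBBE} says that they all agree.

In the example, one number already detects the difference: $\E\big|\E[X_2\mid X_1]\big|$ equals $1$ under $\mu_\eps$ and $0$ under $\mu_0$. We show that numbers of this kind always suffice, and this gives a short proof of the theorem. We first recall the five topologies.

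Throughout, $(\X,\rho)$ is a complete separable metric space, $1\le p<\infty$, $N\geq2$ and $\Omega=\X^N$.\footnote{For $N=1$ the family of maps defining Hellwig's topology is empty, so $N\ge2$ is implicit in \cite{BBBE}.} Products of metric spaces carry the $\ell^p$-sum of the metrics, again written $\rho$. For a Polish metric space $S$, the set $\Prob_p(S)$ of probabilities with finite $p$-th moment carries the Wasserstein metric $\W_p$. We write $X$ for the canonical process, $X_{s:t}=(X_s,\dots,X_t)$ and $\F_t=\sigma(X_{1:t})$, with $\F_0$ trivial. We fix a point $x^0\in\Omega$.

\subsection{Adapted Wasserstein distances}
Let $(X,Y)$ be the coordinates on $\Omega\times\Omega$. A coupling $\pi\in\Cpl(\mu,\nu)$ is \emph{causal} if, for every $t$, the variables $X$ and $Y_{1:t}$ are conditionally independent given $X_{1:t}$. It is \emph{bicausal} if this also holds with $X$ and $Y$ exchanged. We denote these sets of couplings by $\Cplc(\mu,\nu)$ and $\Cplbc(\mu,\nu)$. Both contain $\mu\otimes\nu$. For $\mu,\nu\in\Prob_p(\Omega)$ put
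\begin{gather*}
\AW_p(\mu,\nu)^p=\inf_{\pi\in\Cplbc(\mu,\nu)}\E^\pi[\rho(X,Y)^p],\\
\CW_p(\mu,\nu)^p=\inf_{\pi\in\Cplc(\mu,\nu)}\E^\pi[\rho(X,Y)^p],\\
\SCW_p(\mu,\nu)=\max\{\CW_p(\mu,\nu),\CW_p(\nu,\mu)\};
\end{gather*}
see \cite{Ru,PP,La,BBBE}. The topologies induced by $\AW_p$ and $\SCW_p$ are called $\T_{\rm AW}$ and $\T_{\rm SCW}$. Thus a set is open if it contains a ball around each of its points.

\subsection{Hellwig's information topology}
Hellwig \cite{He} records the past together with the conditional law of the future. For $1\le t<N$ let
\[
\I_t(\mu)=\Law^\mu\big(X_{1:t},\,\Law^\mu(X_{t+1:N}\mid\F_t)\big)\in\Prob_p\big(\X^t\times\Prob_p(\X^{N-t})\big).
\]
The \emph{$\W_p$-information topology} $\T_{\rm H}$ is the initial topology of $\I_1,\dots,\I_{N-1}$.

\subsection{Aldous' extended weak topology}
Aldous \cite{Al} uses the prediction process $Z^\mu_t=\Law^\mu(X\mid\F_t)$. Let
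\[
\Ext(\mu)=\Law^\mu(X,Z_0^\mu,\dots,Z_N^\mu)\in\Prob_p\big(\Omega\times\Prob_p(\Omega)^{N+1}\big).
\]
The \emph{extended $\W_p$-topology} $\T_{\rm A}$ is the initial topology of $\Ext$.

\subsection{The optimal stopping topology}
Let $AC_p(\Omega)$ consist of the adapted processes $L=(L_t)_{t=1}^N$ such that each $L_t\colon\Omega\to\R$ is continuous and $|L_t|\le C(1+\rho(x^0,\cdot)^p)$ for some $C$. Put
\[
v^L(\mu)=\inf\{\E^\mu[L_\tau]:\tau\text{ is an $(\F_t)$-stopping time with values in }\{1,\dots,N\}\}.
\]
The \emph{$\W_p$-optimal stopping topology} $\T_{\rm OS}$ is the initial topology of the functions $v^L$, $L\in AC_p(\Omega)$. Allowing $\tau=0$ would replace $v^L$ by its minimum with an arbitrary constant $L_0$, which gives the same topology.

\subsection{Main result}
The classical versions of the last three topologies live on $\Prob(\Omega)$. They use weak topologies in place of $\W_p$, and bounded processes $L$.

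\begin{theorem}[\cite{BBBE}]\label{thm:bounded}
Suppose that $\rho$ is bounded. On $\Prob(\Omega)$, the topologies of $\AW_p$ and $\SCW_p$, the information topology, the extended weak topology and the optimal stopping topology coincide.
\end{theorem}

To treat general metrics we add a sixth topology to the list. Let $\BL(\Omega)$ denote the bounded Lipschitz functions. For $\nu\in\Prob_p(\Omega)$, $0\le t<N$ and $g\in\BL(\Omega)$ define
\[
\Phi_t^g(\nu)=\E^\nu\big|\E^\nu[g\mid\F_t]\big|,\qquad M(\nu)=\E^\nu[\rho(x^0,X)^p]^{1/p}.
\]
The \emph{test topology} $\T_\Phi$ is the initial topology of $M$ and all the $\Phi_t^g$.

\begin{theorem}\label{thm:main}
Let $(\X,\rho)$ be any Polish metric space. On $\Prob_p(\Omega)$,
\[
\T_{\rm AW}=\T_{\rm SCW}=\T_{\rm H}=\T_{\rm A}=\T_{\rm OS}=\T_\Phi .
\]
\end{theorem}

The equality of the first five is the general form of the theorem of \cite{BBBE}.

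The idea of the proof is as follows. If $g(x)=h(x_{t+1})-f(x_{1:t})$, then $\Phi_t^g(\nu)$ is the mean error made under $\nu$ when $f(X_{1:t})$ is used in place of the conditional expectation of $h(X_{t+1})$. Given $\mu$ and $h$, some Lipschitz $f$ makes this error small under $\mu$. By continuity of $\Phi_t^g$, \emph{the same} $f$ works for all $\nu$ near $\mu$. So if the two pasts have been coupled closely, the two predictions of $h(X_{t+1})$ are close. Letting $h$ run through a partition of unity, we can then couple the next step closely too.

\subsection{Remarks on related work}
\subsubsection{Earlier proofs}
The proof in \cite{BBBE} works in spaces of nested distributions. It uses Eder's modulus of continuity and gluing results \cite{Ed}, a compactness lemma, an extension of the causal distance to a larger space, and Cybenko's approximation theorem.

The closest earlier work, and the shortest proof we know of, is Pammer's note \cite{Pa}. It rests on the principle that comparable compact Hausdorff topologies agree. Its inputs include the space of filtered processes and its Prokhorov-type theorem from \cite{BBP}, and Eder's continuity theorem for conditionally independent products. That note also treats general filtrations and Markov processes, which we do not. For continuous time see \cite{BBPSZ}, and for quantitative comparisons of $\AW_p$ with $\W_p$ see \cite{BLPW}.

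The present proof uses no compactness criterion, enlargement of the space of processes, measurable selection or gluing theorem. It does not even need the triangle inequality for $\AW_p$ or $\SCW_p$. The outside facts it uses are the textbook ones listed in Section~\ref{sec:facts}.

\subsubsection{Borrowed ideas}
Building bicausal couplings from one-step kernels is standard \cite{Ru,PP,BBLZ}. Lemma~\ref{lem:step} is the classical maximal coupling on a partition (compare \cite[Section 3.1]{EK}), written for a partition of unity. Approximating a measurable kernel by a continuous one also underlies Eder's work, through Lusin's theorem. Convergence of conditional expectations is studied in \cite{Go,CMS,CP}.

Stopping problems with two relevant dates, the inequality of Lemma~\ref{lem:stop} and the comparison with the diagonal coupling in Lemma~\ref{lem:upgrade} all appear in the section of \cite{BBBE} on optimal stopping. Our contribution is to organize the proof around the functions $\Phi_t^g$ and the recursion \eqref{eq:rec}. Every lemma we need is proved below.

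\section{Preparations}

Theorem~\ref{thm:main} follows from three chains of inclusions:
\begin{align*}
&\T_{\rm AW}\subseteq\T_\Phi&&\text{(Section~\ref{sec:main})},\\
&\T_\Phi\subseteq\T_{\rm H}\subseteq\T_{\rm A}\subseteq\T_{\rm AW}&&\text{(Section~\ref{sec:aldous})},\\
&\T_\Phi\subseteq\T_{\rm OS}\subseteq\T_{\rm SCW}\subseteq\T_{\rm AW}&&\text{(Section~\ref{sec:stop})}.
\end{align*}
Theorem~\ref{thm:bounded} is deduced in Section~\ref{sec:bounded}.

\subsection{Notation and standard facts}\label{sec:facts}
We write $\mu^t$ for the law of $X_{1:t}$ under $\mu$, where $\X^0$ is a single point. For $x\in\X^t$, we write $\mu_x$ for a Borel version of the law of $X_{t+1}$ given $X_{1:t}=x$. On $\Omega\times\Omega$ let $\G_t=\sigma(X_{1:t},Y_{1:t})$. We abbreviate $\bar\rho=1\wedge\rho$.

Besides regular conditional laws and optional sampling, we use the following facts, in which $S$ is a Polish metric space.
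\begin{enumerate}
\item[(F1)] The bounded Lipschitz functions on $S$ determine weak convergence. They are dense in $L^1(\lambda)$ for every Borel probability $\lambda$ on $S$.
\item[(F2)] $\Prob_p(S)$ is Polish. Convergence of a sequence in $\W_p$ is equivalent to weak convergence together with convergence of $p$-th moments. It implies convergence of the integrals of all continuous functions bounded in modulus by $C(1+\rho(s^0,\cdot)^p)$, where $s^0\in S$. See \cite[Definition 6.8, Theorems 6.9 and 6.18]{Vi}.
\item[(F3)] By Doob's characterization of conditional independence \cite[Proposition 6.6]{Ka}, a coupling $\pi\in\Cpl(\mu,\nu)$ is causal if and only if
\begin{equation}\label{eq:causal}
\E^\pi[\varphi(X)\mid\G_t]=\E^\mu[\varphi\mid\F_t](X)\qquad\pi\text{-a.s.}
\end{equation}
for all $t$ and all bounded Borel (equivalently, all $\mu$-integrable) $\varphi$.
\end{enumerate}

\subsection{Two lemmas on couplings}

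\begin{lemma}\label{lem:extend}
Let $0\le t<N$ and $\pi\in\Cplbc(\mu^t,\nu^t)$. Let $\gamma_{x,y}\in\Cpl(\mu_x,\nu_y)$ be a Borel kernel indexed by $x,y\in\X^t$. Draw $(X_{1:t},Y_{1:t})$ from $\pi$ and then $(X_{t+1},Y_{t+1})$ from $\gamma_{X_{1:t},Y_{1:t}}$. The resulting law belongs to $\Cplbc(\mu^{t+1},\nu^{t+1})$.
\end{lemma}

\begin{proof}
For bounded Borel $\varphi$ on $\X^{t+1}$ we have
\[
\E[\varphi(X_{1:t+1})\mid\G_t]=\int\varphi(X_{1:t},z)\,\mu_{X_{1:t}}(\mathrm dz)=\E^\mu[\varphi\mid\F_t](X_{1:t}).
\]
Taking expectations shows that the first marginal is $\mu^{t+1}$. Conditioning on $\G_s$ for $s\le t$, and applying \eqref{eq:causal} to $\pi$, gives \eqref{eq:causal} at time $s$. At time $t+1$ that identity is trivial. The same argument applies to $Y$.
\end{proof}

The next lemma deals with all questions of integrability.

\begin{lemma}\label{lem:upgrade}
Let $c\colon\Omega\times\Omega\to[0,\infty)$ be continuous, with $c(x,x)=0$ and
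$c(x,y)\le C(1+\rho(x^0,x)^p+\rho(x^0,y)^p)$. For every $\mu\in\Prob_p(\Omega)$ and $\eps>0$ there is $\delta>0$ such that, for all $\nu\in\Prob_p(\Omega)$ and $\pi\in\Cpl(\mu,\nu)$,
\[
\int\bar\rho\dd\pi<\delta\quad\text{and}\quad|M(\nu)-M(\mu)|<\delta\qquad\Longrightarrow\qquad\int c\dd\pi<\eps .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\pi_n\in\Cpl(\mu,\nu_n)$ with $\int\bar\rho\dd\pi_n\to0$, $M(\nu_n)\to M(\mu)$ and $\int c\dd\pi_n\ge\eps$. Let $\Delta$ be the law of $(X,X)$ under $\mu$. A bounded Lipschitz $\psi$ satisfies $|\psi(x,y)-\psi(x,x)|\le C_\psi\,\bar\rho(x,y)$, so $\pi_n\to\Delta$ weakly. The $p$-th moment of $\pi_n$ is $M(\mu)^p+M(\nu_n)^p$, which tends to that of $\Delta$. By (F2), $\int c\dd\pi_n\to\int c\dd\Delta=0$, a contradiction.
\end{proof}

\section{The test topology is finer than the topology induced by \texorpdfstring{$\AW_p$}{AWp}}\label{sec:main}

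We begin with the coupling that will be used in each time step.

\begin{lemma}\label{lem:step}
Let $h_1,\dots,h_K\colon\X\to[0,1]$ be Borel functions with $\sum_kh_k\le1$, such that each set $\{h_k>0\}$ has diameter at most $\eps$. For $\alpha,\beta\in\Prob(\X)$ put $a_k=\int h_k\dd\alpha$ and $b_k=\int h_k\dd\beta$. There is $\gamma\in\Cpl(\alpha,\beta)$, depending measurably on $(\alpha,\beta)$, such that
\[
\int\bar\rho\dd\gamma\le\eps+\Big(1-\sum_ka_k\Big)+\sum_k|a_k-b_k| .
\]
\end{lemma}

\begin{proof}
Write $h_k\alpha$ for the measure with density $h_k$ with respect to $\alpha$. Omitting terms with denominator zero, set
\[
\gamma'=\sum_k\frac{(h_k\alpha)\otimes(h_k\beta)}{a_k\vee b_k}.
\]
This measure is concentrated on $\{\rho\le\eps\}$. Its marginals satisfy $\alpha'\le\alpha$ and $\beta'\le\beta$, and its mass is $1-r$, where $r=1-\sum_ka_k\wedge b_k$. Hence
\[
\gamma=\gamma'+\frac{(\alpha-\alpha')\otimes(\beta-\beta')}{r}
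\]
is a coupling of $\alpha$ and $\beta$ with $\int\bar\rho\dd\gamma\le\eps+r$. Now use $a_k\wedge b_k\ge a_k-|a_k-b_k|$. The formula shows that $\gamma(A\times B)$ is Borel in $(\alpha,\beta)$ for Borel sets $A,B$, which gives measurability.
\end{proof}

\begin{proposition}\label{prop:main}
$\T_{\rm AW}\subseteq\T_\Phi$.
\end{proposition}

\begin{proof}
Fix $\mu\in\Prob_p(\Omega)$. Limits as $\nu\to\mu$ are taken along the $\T_\Phi$-neighbourhoods of $\mu$, so no countability assumption is involved. Put
\[
D_t(\nu)=\inf_{\pi\in\Cplbc(\mu^t,\nu^t)}\int\bar\rho\dd\pi .
\]
We show by induction on $t$ that $D_t(\nu)\to0$ as $\nu\to\mu$. We have $D_0=0$. Assume the claim for some $t<N$, and let $\eps>0$.

\emph{Step 1: test functions depending only on $\mu$, $t$ and $\eps$.} Take a dense sequence $(z_k)$ in $\X$ and define
\[
u_k=\big(1-2\rho(\cdot,z_k)/\eps\big)^+,\qquad s_0=0,\qquad s_k=s_{k-1}\vee u_k,\qquad h_k=s_k-s_{k-1}.
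\]
Each $h_k$ is Lipschitz with $0\le h_k\le u_k$, so $\{h_k>0\}$ has diameter at most $\eps$. By density, $h_1+\dots+h_k=s_k$ increases to $1$ pointwise. Let $a_k(x)=\int h_k\dd\mu_x$ for $x\in\X^t$. By monotone convergence we can choose $K$, and then by (F1) bounded Lipschitz functions $f_1,\dots,f_K$ on $\X^t$, such that
\begin{equation}\label{eq:choice}
\int\Big(1-\sum_{k\le K}a_k\Big)\dd\mu^t<\eps,\qquad\sum_{k\le K}\int|a_k-f_k|\dd\mu^t<\eps .
\end{equation}
From now on sums run over $k\le K$. Choose $C$ with $\sum_k|f_k(x)-f_k(y)|\le C\bar\rho(x,y)$, and define $g_k\in\BL(\Omega)$ by $g_k(x)=h_k(x_{t+1})-f_k(x_{1:t})$.

\emph{Step 2: one more time step.} Let $\nu\in\Prob_p(\Omega)$ be arbitrary and put $b_k(y)=\int h_k\dd\nu_y$. By the definition of $g_k$,
\begin{equation}\label{eq:error}
\Phi_t^{g_k}(\mu)=\int|a_k-f_k|\dd\mu^t,\qquad\Phi_t^{g_k}(\nu)=\int|b_k-f_k|\dd\nu^t .
\end{equation}
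Given $\pi\in\Cplbc(\mu^t,\nu^t)$, extend it as in Lemma~\ref{lem:extend}, using the couplings of $\mu_x$ and $\nu_y$ from Lemma~\ref{lem:step}. The cost $\bar\rho$ on $\X^{t+1}$ is at most the sum of the costs $\bar\rho$ on $\X^t$ and on $\X$. With the first bound in \eqref{eq:choice} this gives
\[
D_{t+1}(\nu)\le\int\bar\rho\dd\pi+2\eps+\sum_k\int|a_k(x)-b_k(y)|\dd\pi(x,y).
\]
Insert
\[
|a_k(x)-b_k(y)|\le|a_k(x)-f_k(x)|+|f_k(x)-f_k(y)|+|f_k(y)-b_k(y)|,
\]
use \eqref{eq:choice} and \eqref{eq:error}, and take the infimum over $\pi$. We obtain
\begin{equation}\label{eq:rec}
D_{t+1}(\nu)\le(1+C)D_t(\nu)+3\eps+\sum_k\Phi_t^{g_k}(\nu).
\end{equation}
As $\nu\to\mu$, the first term tends to $0$ by the induction hypothesis. The last term tends to $\sum_k\Phi_t^{g_k}(\mu)<\eps$. So $\limsup_{\nu\to\mu}D_{t+1}(\nu)\le4\eps$, and the induction is complete because $\eps$ was arbitrary.

\emph{Step 3: conclusion.} We now have $D_N(\nu)\to0$ and $M(\nu)\to M(\mu)$ as $\nu\to\mu$. Lemma~\ref{lem:upgrade} with $c=\rho^p$ gives $\AW_p(\mu,\nu)\to0$. Thus every $\AW_p$-ball around $\mu$ is a $\T_\Phi$-neighbourhood of $\mu$.
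\end{proof}

\section{The topologies of Aldous and Hellwig}\label{sec:aldous}

\begin{proposition}\label{prop:aldous}
$\T_\Phi\subseteq\T_{\rm H}\subseteq\T_{\rm A}\subseteq\T_{\rm AW}$.
\end{proposition}

\begin{proof}
Let $g\in\BL(\Omega)$ and $1\le t<N$. The function $G_t(a,\beta)=\int g(a,b)\,\beta(\mathrm db)$ is bounded and Lipschitz on $\X^t\times\Prob_p(\X^{N-t})$. With $w=(x^0_1,\delta_{x^0_{2:N}})$ we have
\[
\Phi_t^g(\nu)=\int|G_t|\dd\I_t(\nu),\qquad\Phi_0^g(\nu)=\Big|\int G_1\dd\I_1(\nu)\Big|,\qquad M(\nu)=\W_p(\I_1(\nu),\delta_w).
\]
All three are $\T_{\rm H}$-continuous, which proves the first inclusion.

The measure $\I_t(\mu)$ is the image of $\Ext(\mu)$ under the $1$-Lipschitz map that sends $(x,\zeta_0,\dots,\zeta_N)$ to the pair consisting of $x_{1:t}$ and the marginal of $\zeta_t$ on the last $N-t$ coordinates. This proves the second inclusion.

Finally let $\pi\in\Cplbc(\mu,\nu)$. By \eqref{eq:causal} and its counterpart for $Y$, the conditional law of $(X,Y)$ given $\G_t$ is almost surely a coupling of $Z_t^\mu(X)$ and $Z_t^\nu(Y)$. Therefore
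\[
\W_p\big(Z^\mu_t(X),Z^\nu_t(Y)\big)^p\le\E^\pi[\rho(X,Y)^p\mid\G_t],\qquad0\le t\le N.
\]
Under $\pi$, the variables $(X,Z^\mu(X))$ and $(Y,Z^\nu(Y))$ couple $\Ext(\mu)$ and $\Ext(\nu)$. Taking expectations and summing over $t$ yields
\[
\W_p(\Ext(\mu),\Ext(\nu))^p\le(N+2)\,\AW_p(\mu,\nu)^p,
\]
which proves the third inclusion.
\end{proof}

\section{The symmetrized causal distance and optimal stopping}\label{sec:stop}

\begin{lemma}\label{lem:stop}
Let $L\in AC_p(\Omega)$ and $c_L(x,y)=\sum_t|L_t(x)-L_t(y)|$. For $\mu,\nu\in\Prob_p(\Omega)$ and $\pi\in\Cplc(\mu,\nu)$,
\[
v^L(\mu)\le v^L(\nu)+\int c_L\dd\pi .
\]
\end{lemma}

\begin{proof}
Let $S_N=L_N$ and $S_t=L_t\wedge\E^\mu[S_{t+1}\mid\F_t]$ define the Snell envelope. Then $S\le L$, and $S$ is a $\mu$-submartingale. Stopped at $\sigma=\min\{t:S_t=L_t\}$ it is a martingale, so $v^L(\mu)\le\E^\mu[L_\sigma]=\E^\mu[S_1]$.

By \eqref{eq:causal}, $S(X)$ is a $(\G_t)$-submartingale under $\pi$. If $\tau$ is an $(\F_t)$-stopping time, then $\tau(Y)$ is a $(\G_t)$-stopping time. Optional sampling gives
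\[
v^L(\mu)\le\E^\pi[S_{\tau(Y)}(X)]\le\E^\pi[L_{\tau(Y)}(X)]\le\E^\nu[L_\tau]+\int c_L\dd\pi .
\]
Take the infimum over $\tau$.
\end{proof}

\begin{proposition}\label{prop:stop}
$\T_\Phi\subseteq\T_{\rm OS}\subseteq\T_{\rm SCW}\subseteq\T_{\rm AW}$.
\end{proposition}

\begin{proof}
Let $\varphi\le0$ be continuous with growth of order at most $p$. For $L=(0,\dots,0,\varphi)$ we have $v^L(\nu)=\int\varphi\dd\nu$. Taking $\varphi=-\rho(x^0,\cdot)^p$ and $\varphi=g-\|g\|_\infty$ shows that $M$, $\nu\mapsto\int g\dd\nu$ and $\Phi_0^g$ are $\T_{\rm OS}$-continuous for $g\in\BL(\Omega)$.

For $1\le t<N$ let $L_t=0$, $L_N=g$ and $L_s=\|g\|_\infty$ at all other times. Every stopping time satisfies $L_\tau\ge g1_{\{\tau\ne t\}}$, and $\{\tau\neq t\}\in\F_t$. Hence $\E^\nu[L_\tau]\ge\E^\nu\big[0\wedge\E^\nu[g\mid\F_t]\big]$. Equality is attained by stopping at $t$ when $\E^\nu[g\mid\F_t]\ge0$, and at $N$ otherwise. Since $|z|=z-2(0\wedge z)$, we get
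\begin{equation}\label{eq:twodates}
\Phi_t^g(\nu)=\int g\dd\nu-2v^L(\nu).
\end{equation}
This proves the first inclusion.

For the second, fix $L\in AC_p(\Omega)$, $\mu$ and $\eps>0$. Take $\delta$ from Lemma~\ref{lem:upgrade} for the symmetric function $c_L$. If $\SCW_p(\mu,\nu)<\delta$, there are $\pi\in\Cplc(\mu,\nu)$ and $\pi'\in\Cplc(\nu,\mu)$ under which $\rho(X,Y)$ has $L^p$-norm less than $\delta$. In particular $\bar\rho$ has integral less than $\delta$ under both, and $|M(\nu)-M(\mu)|<\delta$ by Minkowski's inequality. So Lemma~\ref{lem:upgrade} applies to $\pi$, and to $\pi'$ with its coordinates exchanged. Lemma~\ref{lem:stop}, used in both directions, then gives $|v^L(\mu)-v^L(\nu)|<\eps$.

The third inclusion holds because $\SCW_p\le\AW_p$.
\end{proof}

Propositions~\ref{prop:main}, \ref{prop:aldous} and \ref{prop:stop} together prove Theorem~\ref{thm:main}.

\begin{remark}
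The proof of Proposition~\ref{prop:main} uses only that $M(\nu)\to M(\mu)$ and $\limsup\Phi_t^g(\nu)\le\Phi_t^g(\mu)$. This recovers Pammer's result \cite{Pa} that $\CW_p(\mu,\mu_n)\to0$ already implies $\AW_p(\mu,\mu_n)\to0$. Indeed, the hypothesis gives $\W_p$-convergence. By Lemmas~\ref{lem:upgrade} and \ref{lem:stop} it also gives $v^L(\mu)\le\liminf_nv^L(\mu_n)$. Now apply \eqref{eq:twodates}.
\end{remark}

\section{Bounded and unbounded metrics}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $\rho$ is bounded, so are all the metric spaces occurring in the definitions of $\I_t$ and $\Ext$. On each of them $\Prob_p=\Prob$, and $\W_p$ metrizes the weak topology by (F2). Moreover, $AC_p(\Omega)$ consists of the bounded adapted processes with continuous components. So $\T_{\rm H}$, $\T_{\rm A}$ and $\T_{\rm OS}$ are the classical topologies, and Theorem~\ref{thm:main} applies.
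\end{proof}

The relation between the two theorems, also established in \cite{BBBE}, can be read off from the test topology.

\begin{corollary}
The topology of Theorem~\ref{thm:main} is generated by $M$ together with the trace on $\Prob_p(\Omega)$ of the topology of Theorem~\ref{thm:bounded} for $(\X,1\wedge\rho)$.
\end{corollary}

\begin{proof}
The metrics $\rho$ and $1\wedge\rho$ on $\X$ give the same class $\BL(\Omega)$, and hence the same functions $\Phi_t^g$. For the bounded metric, the $p$-th moment is itself of the form $\Phi_0^g$. Apply Theorem~\ref{thm:main} to both metrics.
\end{proof}

\end{document}
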